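# A short proof of the normal approximation for sums of Langevin Markov chains

Claude

*Autonomous unpublished manuscript*

**Abstract.** Shen, Su and Wang proved a dimension-explicit Wasserstein bound in the central limit theorem for the unadjusted Langevin algorithm. We give a short proof based on the reversibility of the Langevin diffusion. Reversibility gives an exact Stein kernel for the time average of the diffusion, and it makes the local errors of the Euler scheme negatively correlated. The proof uses two derivatives of the potential instead of five. It also lowers every power of the dimension to $\sqrt d$ and removes the logarithmic term.

## 1. Introduction

Let $U\in C^2(\mathbb R^d)$ satisfy
$$
\alpha I\preceq\nabla^2U\preceq\beta I,\qquad 0<\alpha\le\beta, \tag{1}
$$
and put $\kappa=\beta/\alpha$. Let $\pi\propto e^{-U}$ be the associated probability measure and $m$ its mean. The Langevin diffusion and its Euler scheme are
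$$
dY_t=-\nabla U(Y_t)\,dt+\sqrt2\,dB_t,\qquad
X_{k+1}=X_k-\eta\nabla U(X_k)+\sqrt{2\eta}\,\xi_{k+1},
$$
where the $\xi_k$ are independent with the standard Gaussian law $\gamma$.

For $0<\eta\le1/\beta$ the map $x\mapsto x-\eta\nabla U(x)$ is a strict contraction. The chain therefore has a unique invariant law $\pi_\eta$, and this law has a finite second moment. We take $X_0\sim\pi_\eta$, independent of the $\xi_k$, and study
$$
W_n=\sqrt{\frac\eta n}\,\sum_{k=0}^{n-1}(X_k-m).
$$

Let $\mathcal A=\Delta-\nabla U\cdot\nabla$ be the generator of the diffusion, and let $Y^x$ be the diffusion started at $x$. As in [SSW], the Poisson equation $\mathcal A\varphi=x-m$ is solved coordinatewise by
$$
\varphi(x)=-\int_0^\infty(\mathbb EY_u^x-m)\,du .
$$
The asymptotic covariance is $\Sigma=2\pi(\nabla\varphi\,\nabla\varphi^\top)$, where $\nabla\varphi=(\partial_j\varphi_i)_{i,j}$.

**Theorem A** (Shen, Su and Wang [SSW, Theorem 1.3]). *Assume also that $U\in C^5$, that $\nabla U(0)=0$, and that $\nabla^3U,\nabla^4U,\nabla^5U$ have operator norms at most $M$. If $0<\eta<\alpha/(2\beta^2)$, then*
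$$
\mathcal W_1(\Sigma^{-1/2}W_n,\gamma)\le C(\alpha,\beta,M)\left[\frac{d^2}{\sqrt{n\eta}}+\frac{d^3\log(\mathrm e\,nd)}{\sqrt n}+\sqrt\eta\,d^2+\sqrt{n\eta^3}\,d^{5/2}\right].
$$

We prove the following stronger statement.

**Theorem 1.** *Assume only (1). Then $\Sigma$ is positive definite, and for all $n\ge1$ and $0<\eta\le1/\beta$,*
$$
\mathcal W_1(\Sigma^{-1/2}W_n,\gamma)\le\sqrt d\left[\frac{3\kappa}{\sqrt{\alpha n\eta}}+\beta\eta+\kappa^3\sqrt{n(\alpha\eta)^3}\right]. \tag{2}
$$

Theorem A follows at once. Indeed $\alpha/(2\beta^2)<1/\beta$ and $\beta\eta\le\sqrt{\beta\eta}$, so the three terms of (2) are bounded by the first, third and fourth terms of Theorem A.

### What is new

The only earlier proof of Theorem A that I know is the one in [SSW]. It splits $W_n$ into a martingale and six remainders, which requires bounds on four derivatives of the stochastic flow and of $\varphi$. The martingale is handled by a new exchangeable-pair theorem, which rests on a logarithmic regularity estimate for the Gaussian Stein equation. A bound on $\mathcal W_2(\pi_\eta,\pi)$ is also imported.

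The proof below differentiates the flow only once and uses none of the other ingredients. It consists of two observations.

1. Given $Y_t=x$, the past and the future of the stationary diffusion are independent diffusions started at $x$. One integration by parts in $x\in\mathbb R^d$ then gives an exact Stein kernel for $\int_0^T(Y_t-m)\,dt$. This kernel is itself a time average, so the spectral gap makes it nearly constant (Section 3).
2. Increments of a stationary reversible Markov process over non-overlapping intervals are negatively correlated. This controls the sum of the Euler errors without a Taylor expansion (Section 4).

Apart from the textbook facts recalled in Section 2, everything needed for Theorem 1 is proved here.

### Related work and credit

Zhang and Xie [ZX] obtain the rate $n^{-1/2}$ in $\mathcal W_1$ for geometrically ergodic chains, with constants that depend on the chain. Fang, Koike and Su [FKS] give Wasserstein bounds for general multivariate martingales. Ye, Wang and Zhang [YWZ] obtain the rate $T^{-1/2}$ for scalar time averages of the underdamped diffusion. These results do not directly give the joint dependence on $(d,n,\eta)$ in Theorem A.

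Producing a Stein kernel by integration by parts and then bounding its variance is the method of Chatterjee [C] and of Nourdin and Peccati [NP]. Lemma 2 is a standard part of that method. Averaging Stein kernels gives the rate $\sqrt{d/n}$ for independent sums under a Poincaré inequality [CFP], and Section 3 can be read as a version of this for diffusions. Identity (6) is a case of the Helffer–Sjöstrand covariance formula [HS].

The coupling estimate (11) is due to Pedrotti and Whalley [PW], who obtain it with a better dependence on $\kappa$. They observed that the local errors accumulate at a square-root rate and absorbed them by shifting the error recursion. I follow that plan, but replace their discrete Poisson equation, spectral calculus and regularization by negative correlation. Riemann-sum bounds like Lemma 5 appear in [AC]. The underlying property of reversible processes is closely related to Ball's Markov type 2 inequality for Hilbert space [B].

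## 2. Preliminaries

We write $|\cdot|$ and $\langle\cdot,\cdot\rangle$ for the Euclidean norm and inner product, which for matrices are the Hilbert–Schmidt ones. The operator norm is $|\cdot|_{\rm op}$. For a random vector or matrix $F$, put $\|F\|=(\mathbb E|F|^2)^{1/2}$.

**The semigroup.** We use the following standard facts [BGL, R]. The diffusion is reversible with respect to $\pi$, and its semigroup $P_t$ is self-adjoint and strongly continuous on $L^2(\pi)$. For $g$ in the domain of $\mathcal A$ and Lipschitz $\psi$,
$$
\pi(\psi\,\mathcal Ag)=-\pi(\langle\nabla\psi,\nabla g\rangle). \tag{3}
$$
By strong convexity, $P_t$ has norm at most $e^{-\alpha t}$ on the mean-zero functions of $L^2(\pi)$. In particular the integral defining $\varphi$ converges in $L^2(\pi)$, and each $\varphi_i$ lies in the domain of $\mathcal A$.

From now on $(Y_t)_{t\in\mathbb R}$ is the stationary diffusion. Let $a\le b$, and let $F$ and $F'$ be centered square-integrable functions of $(Y_t)_{t\le a}$ and $(Y_t)_{t\ge b}$ respectively. Put $g(Y_b)=\mathbb E[F'\mid Y_b]$. The Markov property gives
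$$
|\mathbb E\langle F,F'\rangle|=|\mathbb E\langle F,P_{b-a}g(Y_a)\rangle|\le e^{-\alpha(b-a)}\|F\|\,\|F'\|. \tag{4}
$$

**The two-sided flow.** Extend $Y^x$ to negative times by letting $(Y^x_{-u})_{u\ge0}$ be a second diffusion started at $x$, driven by an independent Brownian motion. The same two Brownian motions are used for all $x$. By the Markov property and reversibility,

> given $Y_t=x$, the path $(Y_{t+u})_{u\in\mathbb R}$ has the law of $(Y^x_u)_{u\in\mathbb R}$.

The noise is additive, so for each Brownian path the equation for $Y^x$ reduces to an ordinary differential equation. Hence $x\mapsto Y_u^x$ is $C^1$, and its Jacobian matrix $J_u^x$ solves
$$
\partial_uJ_u^x=-\operatorname{sgn}(u)\,\nabla^2U(Y_u^x)\,J_u^x,\qquad J_0^x=I .
$$
Let $J_{t,u}$ solve the same equation with $Y_{t+u}$ in place of $Y_u^x$. It depends only on the path of $Y$ between times $t$ and $t+u$. By (1),
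$$
|J_u^x|_{\rm op}\le e^{-\alpha|u|},\qquad |J_{t,u}|_{\rm op}\le e^{-\alpha|u|}. \tag{5}
$$

**The matrix $\Sigma$.** By (5) we may differentiate $\varphi$ under the integral sign. Put
$$
G(x):=-\nabla\varphi(x)=\int_0^\infty\mathbb EJ_u^x\,du=\frac12\int_{\mathbb R}\mathbb EJ_u^x\,du,
$$
so that $\Sigma=2\pi(GG^\top)$. Taking $g=\varphi_i$ in (3) gives, for every Lipschitz $\psi:\mathbb R^d\to\mathbb R$,
$$
\pi\big((x-m)\psi\big)=\pi(G\nabla\psi). \tag{6}
$$

Let $v$ be a unit vector. Ordinary integration by parts, followed by (6) with $\psi=\langle v,\nabla U\rangle$ and Cauchy–Schwarz, gives
$$
1=\pi\big(\langle v,x-m\rangle\langle v,\nabla U\rangle\big)=\pi\big(\langle G^\top v,\nabla^2U\,v\rangle\big)\le\beta\sqrt{v^\top\Sigma v/2}.
$$
Thus $\Sigma$ is positive definite and
$$
|\Sigma^{-1/2}|_{\rm op}\le\beta/\sqrt2. \tag{7}
$$

## 3. The time average of the diffusion

Let $V$ be a square-integrable random vector. A square-integrable random matrix $\tau$ on the same probability space is called a *Stein kernel* for $V$ if
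$$
\mathbb E[Vf(V)]=\mathbb E[\tau\nabla f(V)]
$$
for every $C^1$ function $f:\mathbb R^d\to\mathbb R$ with bounded gradient.

**Lemma 2.** *If $\tau$ is a Stein kernel for $V$, then $\mathcal W_1(V,\gamma)\le\|\tau-I\|$.*

*Proof.* By Kantorovich duality and mollification, it suffices to test against smooth $h$ with $|\nabla h|\le1$ and bounded Hessian. Let $Z\sim\gamma$ be independent of $(V,\tau)$, and put $V_s=\sqrt{1-s^2}\,V+sZ$. For $0<s<1$, the kernel identity and then Gaussian integration by parts give
$$
\frac{s}{\sqrt{1-s^2}}\,\mathbb E\langle V,\nabla h(V_s)\rangle=s\,\mathbb E\langle\tau,\nabla^2h(V_s)\rangle=\mathbb E\langle\tau Z,\nabla h(V_s)\rangle .
$$
Therefore
$$
\Big|\frac d{ds}\mathbb Eh(V_s)\Big|=\big|\mathbb E\langle(I-\tau)Z,\nabla h(V_s)\rangle\big|\le\|(I-\tau)Z\|=\|I-\tau\| .
$$
Integrate over $s\in(0,1)$. ∎

Fix $T>0$ and define
$$
S=\frac1{\sqrt T}\int_0^T(Y_t-m)\,dt,\qquad K_{t,u}=\Sigma^{-1/2}G(Y_t)J_{t,u}^\top\Sigma^{-1/2}.
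$$

**Lemma 3.** *A Stein kernel for $V=\Sigma^{-1/2}S$ is*
$$
\tau=\frac1T\int_0^T\!\!\int_{-t}^{T-t}K_{t,u}\,du\,dt .
$$

*Proof.* Write $\Lambda=(T\Sigma)^{-1/2}$. Fix a test function $f$ and a time $t\in[0,T]$, and put
$$
V^x=\Lambda\int_{-t}^{T-t}(Y_u^x-m)\,du,\qquad\psi(x)=\mathbb Ef(V^x).
$$
By the description of the path given $Y_t$, we have $\psi(Y_t)=\mathbb E[f(V)\mid Y_t]$. By (5) and the chain rule, $\psi$ has the bounded gradient
$$
\nabla\psi(x)=\mathbb E\int_{-t}^{T-t}(J_u^x)^\top\Lambda\nabla f(V^x)\,du .
$$
Apply (6), and then use the description of the path given $Y_t$ once more:
$$
\mathbb E[(Y_t-m)f(V)]=\pi\big((x-m)\psi\big)=\pi(G\nabla\psi)=\mathbb E\int_{-t}^{T-t}G(Y_t)J_{t,u}^\top\Lambda\nabla f(V)\,du .
$$
Multiply on the left by $\Lambda$ and integrate over $t\in[0,T]$. ∎

**Lemma 4.** *This kernel satisfies $\|\tau-I\|\le3\kappa\sqrt{d/(\alpha T)}$.*

*Proof.* Since $\Sigma=2\pi(GG^\top)$, we have $\|\Sigma^{-1/2}G(Y_t)\|^2=d/2$. Together with (5) and (7), this gives
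$$
\|K_{t,u}\|\le w(u):=\tfrac12\beta\sqrt d\,e^{-\alpha|u|}.
$$
By stationarity, $\mathbb EK_{t,u}$ does not depend on $t$. Since $\int_{\mathbb R}\mathbb E[J_{0,u}\mid Y_0]\,du=2G(Y_0)$, we also have
$$
\int_{\mathbb R}\mathbb EK_{0,u}\,du=I .
$$
Put $\bar K_{t,u}=K_{t,u}-\mathbb EK_{t,u}$. The interval $D_u=\{t\in[0,T]:t+u\in[0,T]\}$ has length $(T-|u|)_+$, so Fubini's theorem gives
$$
\tau-I=\int_{\mathbb R}\left[\frac1T\int_{D_u}\bar K_{t,u}\,dt-\min\Big(1,\frac{|u|}T\Big)\,\mathbb EK_{0,u}\right]du. \tag{8}
$$

The matrix $K_{t,u}$ depends only on the path between $t$ and $t+u$. Use (4) when $|t-s|\ge|u|$, and Cauchy–Schwarz otherwise:
$$
|\mathbb E\langle\bar K_{s,u},\bar K_{t,u}\rangle|\le w(u)^2e^{-\alpha(|t-s|-|u|)_+}.
$$
Integrating over $s,t\in D_u$ gives
$$
\Big\|\int_{D_u}\bar K_{t,u}\,dt\Big\|^2\le T\,(2|u|+2/\alpha)\,w(u)^2 .
$$
Insert this in (8) and use $\min(1,r)\le\sqrt r$:
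$$
\|\tau-I\|\le\frac{\beta\sqrt d}{2\sqrt T}\int_{\mathbb R}e^{-\alpha|u|}\Big(\sqrt{2|u|+2/\alpha}+\sqrt{|u|}\Big)du\le\frac{\beta\sqrt d}{2\sqrt T}\cdot\frac2\alpha\cdot\frac3{\sqrt\alpha}.
$$
The last step is Jensen's inequality for the probability density $\frac\alpha2e^{-\alpha|u|}$, under which $|u|$ has mean $1/\alpha$. ∎

Lemmas 2–4 together give
$$
\mathcal W_1(\Sigma^{-1/2}S,\gamma)\le3\kappa\sqrt{\frac d{\alpha T}}. \tag{9}
$$

## 4. From the diffusion to the chain

For $g:\mathbb R^d\to\mathbb R^d$, define the one-step Riemann-sum error
$$
q_k(g)=\int_{k\eta}^{(k+1)\eta}\big(g(Y_t)-g(Y_{k\eta})\big)\,dt .
$$

**Lemma 5.** *If $g$ is $L$-Lipschitz, then for all integers $k\ge0$ and $\ell\ge1$,*
$$
\|q_k(g)+\dots+q_{k+\ell-1}(g)\|\le L\sqrt{\ell d\eta^3}.
$$

*Proof.* The function $c(t)=\mathbb E\langle g(Y_0),g(Y_t)\rangle$ is continuous on $[0,\infty)$. It is also convex, because self-adjointness gives
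$$
c(s)+c(t)-2c\big(\tfrac{s+t}2\big)=\pi\big(|P_{s/2}g-P_{t/2}g|^2\big)\ge0 .
$$
Hence, for $a\le b\le s\le t$,
$$
\begin{aligned}
&\mathbb E\big\langle g(Y_b)-g(Y_a),\,g(Y_t)-g(Y_s)\big\rangle\\
&\qquad=[c(t-b)-c(s-b)]-[c(t-a)-c(s-a)]\le0 .
\end{aligned} \tag{10}
$$
Indeed, the brackets are increments of $c$ over two intervals of equal length, and the second interval lies further to the right.

First apply (10) to the identity map, cutting $[0,t]$ into $N$ equal pieces. With the equation for $Y$, this gives
$$
\|Y_t-Y_0\|\le\sqrt N\,\|Y_{t/N}-Y_0\|\le\frac t{\sqrt N}\|\nabla U(Y_0)\|+\sqrt{2dt}.
$$
Letting $N\to\infty$ yields $\|Y_t-Y_0\|^2\le2dt$. By Cauchy–Schwarz and stationarity,
$$
\|q_j(g)\|^2\le\eta L^2\int_0^\eta\|Y_t-Y_0\|^2\,dt\le L^2d\eta^3 .
$$
Finally, integrating (10) shows that $\mathbb E\langle q_i(g),q_j(g)\rangle\le0$ for $i\ne j$. The squared norm of the sum is therefore at most $\ell L^2d\eta^3$. ∎

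**Lemma 6.** *If $0<\eta\le1/\beta$ and $T=n\eta$, then*
$$
\mathcal W_2(W_n,S)\le\eta\sqrt d\,\big(1+\kappa^2\sqrt{\alpha T}\big).
$$

*Proof.* Let $B$ be the Brownian motion driving $(Y_t)_{t\ge0}$. Take $X_0\sim\pi_\eta$ independent of $(Y_0,B)$, and drive the chain by $\xi_{k+1}=(B_{(k+1)\eta}-B_{k\eta})/\sqrt\eta$. The error $e_k=Y_{k\eta}-X_k$ satisfies
$$
e_{k+1}=(I-\eta H_k)e_k-q_k(\nabla U),\qquad H_k=\int_0^1\nabla^2U(X_k+se_k)\,ds .
$$
By (1), $|H_k|_{\rm op}\le\beta$ and $|I-\eta H_k|_{\rm op}\le\rho:=1-\alpha\eta$.

Fix $N$. For $0\le k\le N$, put $Q_k=\sum_{j=k}^{N-1}q_j(\nabla U)$ and $z_k=e_k-Q_k$. Then $z_N=e_N$, and for $k<N$,
$$
z_{k+1}=(I-\eta H_k)z_k-\eta H_kQ_k .
$$
Thus $\|z_{k+1}\|\le\rho\|z_k\|+\beta\eta\|Q_k\|$. Lemma 5 gives $\|Q_k\|\le\beta\sqrt{(N-k)d\eta^3}$, so iteration yields
$$
\|e_N\|\le\rho^N\big(\|e_0\|+\beta\sqrt{Nd\eta^3}\big)+\beta^2\eta\sqrt{d\eta^3}\,\sum_{\ell\ge1}\rho^{\ell-1}\sqrt\ell .
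$$
By Cauchy–Schwarz, the series is at most
$$
\Big(\sum_{\ell\ge1}\rho^{\ell-1}\Big)^{1/2}\Big(\sum_{\ell\ge1}\ell\rho^{\ell-1}\Big)^{1/2}=(\alpha\eta)^{-3/2}.
$$
Hence
$$
\limsup_{N\to\infty}\|e_N\|\le\kappa^2\eta\sqrt{\alpha d}. \tag{11}
$$

Each of the processes $Y$ and $X$ is stationary. So for every $N$, the random vectors
$$
\frac1{\sqrt T}\int_{N\eta}^{N\eta+T}(Y_t-m)\,dt\qquad\text{and}\qquad\frac\eta{\sqrt T}\sum_{k=N}^{N+n-1}(X_k-m)
$$
form a coupling of $S$ and $W_n$. Their difference is $T^{-1/2}\sum_{k=N}^{N+n-1}\big(q_k(\mathrm{id})+\eta e_k\big)$. By Lemma 5,
$$
\mathcal W_2(W_n,S)\le\eta\sqrt d+\sqrt T\,\sup_{k\ge N}\|e_k\| .
$$
Let $N\to\infty$ and use (11). ∎

**Proof of Theorem 1.** Take $T=n\eta$. By the triangle inequality, $\mathcal W_1\le\mathcal W_2$, (7), (9) and Lemma 6,
$$
\begin{aligned}
\mathcal W_1(\Sigma^{-1/2}W_n,\gamma)
&\le\mathcal W_1(\Sigma^{-1/2}S,\gamma)+\beta\,\mathcal W_2(W_n,S)\\
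&\le3\kappa\sqrt{\frac d{\alpha n\eta}}+\beta\eta\sqrt d\,\big(1+\kappa^2\sqrt{\alpha n\eta}\big).
\end{aligned}
$$
Since $\beta=\kappa\alpha$, this is (2). ∎

**Remark.** The bound (2) also holds in $\mathcal W_2$, at the cost of one citation. Ledoux, Nourdin and Peccati [LNP, Proposition 3.1] prove that $\mathcal W_2(V,\gamma)\le\|\tau_0(V)-I\|$ whenever a centered vector $V$ has a Stein kernel of the form $\tau_0(V)$. Use this in place of Lemma 2, with $\tau_0(V)=\mathbb E[\tau\mid V]$. Conditional Jensen gives $\|\tau_0(V)-I\|\le\|\tau-I\|$, and the rest of the proof is unchanged.
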